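# Unilateral Payoff Control in Stochastic Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stochastic games describe repeated interaction in an environment that reacts to the players. A zero-determinant or, more generally, autocratic strategy lets one player impose a linear relation on the expected payoffs, whatever the others do. Exact conditions for the existence of such strategies were known only for special games or restricted strategies. We give them for all finite stochastic games. An autocratic strategy exists if and only if two stationary strategies secure the two inequalities that make up the relation, and then one bit of memory suffices. The proof rests on a new fact about zero-sum games: a strategy whose expected cumulative loss is bounded from every state can be replaced by a stationary one. A zero-determinant strategy exists if and only if the two strategies can be chosen pure and different in every state, which is NP-complete to decide. For discounted payoffs we also characterize the enforceable relations, and show that deciding enforceability is NP-complete already with two states.

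## 1 Introduction

In a stochastic game [19], the players choose actions simultaneously in every round. Their choices determine the payoffs and the distribution of the next state. The classical question is what a player can *guarantee*, for instance whether she can keep her average payoff above a threshold against every opponent.

Press and Dyson [17] discovered that a player can sometimes do more. In the repeated prisoner's dilemma, their *zero-determinant* (ZD) strategies force the two average payoffs onto a prescribed line. This raises the question:

> *When can one player make a linear relation between the expected payoffs hold, no matter how the others play?*

The answer is known for repeated games, that is, for games with one state [6, 20]. McAvoy et al. [13] extended ZD strategies to stochastic games. Nakamura and Ueda [14] point out that the existence condition is unknown there, and determine it for a periodic prisoner's dilemma. Ueda [21] recently treated strategies with arbitrary memory, assuming that both the strategy and the transitions are deterministic. *We settle the existence question for arbitrary finite stochastic games and arbitrary randomized strategies.*

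**Motivating example.** Two users share a resource, and the first, called the *controller*, wants both to gain equally. Let $r$ be her gain minus that of her opponent in a round. In the contested state $s_c$, the value of $r$ and the transitions are as follows.

| | $b=1$ | $b=2$ |
|---|---|---|
| $a=1$ | $\kappa$, stay | $-1$, stay |
| $a=2$ | $-1$, stay | $-1$, move to $s_f$ with probability $1/2$ |

The state $s_f$ is never left. There the controller decides alone: action 1 gives $r=1$ and action 2 gives $r=-1$.

Every pure strategy loses one unit per round in $s_c$, because the opponent can always pick the other action. Nevertheless, for $\kappa=1$ a randomized strategy keeps the expected cumulative difference within $\pm5$ forever. For $\kappa=0$ no strategy keeps it bounded, although the average difference can still be driven to zero (Examples 2 and 3).

**Three forms of control.** We consider three formalizations from the literature. *Autocratic* strategies keep the expected cumulative violation of the relation bounded [21]. *ZD* strategies are memory-one strategies that achieve this through an algebraic identity [13, 14]. *Discounted* autocratic strategies make the relation exact for discounted payoffs [6, 12, 15]. Section 3 gives the definitions.

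**Characterizing enforceable relations.** A controller with one strategy that pushes the cumulative sum up and another that pushes it down can randomize between them and correct every deviation in expectation. The difficulty is the converse. An autocratic strategy may use unbounded memory, and it may compensate losses on some histories by gains on others. We show that two *stationary* strategies can nevertheless be recovered from it. We first build a potential on distributions over states, and then turn it into a potential on states by choosing a minimal linear majorant (Section 4).

**Computational complexity.** In repeated games, enforceability can be checked in polynomial time [6, 20]. Unless P = NP, this fails in stochastic games for both ZD and discounted strategies. Table 1 gives an overview.

*Table 1. Existence of payoff-controlling strategies in finite stochastic games.*

| Strategies | Previously characterized for | General condition | Complexity |
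|---|---|---|---|
| Autocratic | one state [6]; pure strategies with deterministic transitions [21] | two stationary strategies (Thm. 2) | in $\exists\mathbb R$ (Thm. 5) |
| ZD | one state [20]; periodic prisoner's dilemma [14] | two pure stationary strategies that differ everywhere (Thm. 3) | strongly NP-complete (Thm. 7) |
| Discounted | one state [6]; a restricted class with deterministic transitions [15] | a corridor (Thm. 4) | in $\exists\mathbb R$; NP-complete for each fixed number $k\ge2$ of states (Thms. 5, 6) |

**Summary and contributions.** Our contributions are a stationarity theorem for zero-sum games (Section 4), necessary and sufficient conditions for the three forms of control (Section 5), and the complexity results (Section 6). Section 7 discusses earlier work and the techniques we take from it.

## 2 Preliminaries

We write $\mathrm{Distr}(V)$ for the set of probability distributions on a finite set $V$. Vectors are compared componentwise, $\mathbf 1_R$ is the indicator vector of a set $R$, and $\mu\cdot u$ is the scalar product.

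**Definition 1.** A *game* $(S,A,B,p,r)$ consists of non-empty finite sets $S$ of states, $A$ of controller actions and $B$ of opponent actions, with $|A|\ge2$, transition probabilities $p(\cdot\mid s,a,b)\in\mathrm{Distr}(S)$, and a reward function $r\colon S\times A\times B\to\mathbb R$.

We extend $r$ and $p$ linearly to mixed actions $x\in\mathrm{Distr}(A)$, and put $\|r\|=\max|r(s,a,b)|$. For $\lambda\in(0,1]$ and $u\in\mathbb R^S$ let

$$Q^\lambda_u(s,x,b)=r(s,x,b)+\lambda\sum_{s'}p(s'\mid s,x,b)\,u(s').$$

We omit $\lambda$ if it equals 1. We also use this notation when $u$ is defined only on a set $U$ with $p(U\mid s,x,b)=1$. The *Shapley operator* is

$$F(u)(s)=\max_{x}\min_b Q_u(s,x,b).$$

It is monotone and continuous, and it commutes with the addition of constants.

A *strategy* maps each history $s_0a_0b_0\dots s_t$ to a mixed action. We write $\sigma$ for strategies of the controller and $\tau$ for those of the opponent. A strategy is *pure* if it never randomizes, and *stationary* if it depends only on the current state. A *one-bit strategy* keeps a private bit, updates it at random, and plays a mixed action that depends only on the state and the bit. Conditioning on the history turns it into an equivalent ordinary strategy.

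With $r_t=r(s_t,a_t,b_t)$, let

$$\gamma_T(s,\sigma,\tau)=\mathbb E_s^{\sigma,\tau}\Big[\sum_{t<T}r_t\Big].$$

**Definition 2.** A stationary strategy $x\in\mathrm{Distr}(A)^S$ *secures* $r\ge0$ if $\liminf_T\gamma_T(s,x,\tau)/T\ge0$ for all $s$ and $\tau$. It secures $r\le0$ if it secures $-r\ge0$.

The next lemma is the usual linear programming duality for Markov decision processes (MDPs).

**Lemma 1.** *A stationary strategy $x$ secures $r\ge0$ iff some $u\in\mathbb R^S$ satisfies $Q_u(s,x(s),b)\ge u(s)$ for all $s,b$. Symmetrically, it secures $r\le0$ iff some $\ell\in\mathbb R^S$ satisfies $Q_\ell(s,x(s),b)\le\ell(s)$ for all $s,b$.*

*Proof.* Given $u$, telescoping yields $\gamma_T(s,x,\tau)\ge u(s)-\mathbb E[u(s_T)]$, which is bounded below.

If no $u$ exists, Farkas' lemma gives $q\in\mathrm{Distr}(S\times B)$ with

$$\sum_b q(s',b)=\sum_{s,b}q(s,b)\,p(s'\mid s,x(s),b)\quad\text{for all }s',\qquad \sum_{s,b}q(s,b)\,r(s,x(s),b)<0.$$

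Draw the initial state from the marginal of $q$, and let the opponent play $b$ in $s$ with probability proportional to $q(s,b)$. Then every round has the same negative expected reward, so $x$ does not secure $r\ge0$. The second claim follows by negating $r$. ∎

## 3 Problem Statement

Suppose that the players have stage payoffs $g_1,\dots,g_n$ and that the controller wants to impose a relation with coefficients $\alpha_0,\dots,\alpha_n$. We put $r=\alpha_0+\sum_i\alpha_ig_i$ and merge all other players into one opponent. Merging loses nothing: against a fixed $\sigma$, every $\tau$ is a mixture of pure strategies, and pure strategies need no coordination.

> **Problem Autocratic** [21]. Given a game, decide whether there are $\sigma$ and $\Delta\ge0$ such that $|\gamma_T(s,\sigma,\tau)|\le\Delta$ for all $s$, $T$ and $\tau$. Such a $\sigma$ is called *autocratic*.
>
> **Problem ZD** [13, 14]. Given a game, decide whether there are a memory-one rule $\zeta(\cdot\mid s,a,b,s')\in\mathrm{Distr}(A)$ and coefficients $\psi\colon S\times A\to\mathbb R$ such that, for all $s,a,b$,
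> $$\psi(s,a)=r(s,a,b)+\sum_{s',a'}p(s'\mid s,a,b)\,\zeta(a'\mid s,a,b,s')\,\psi(s',a').\tag{ZD}$$
>
> **Problem Discounted** [6, 15]. Given a game, $\lambda\in(0,1)$, a state $s$ and a number $w$, decide whether some $\sigma$ *enforces $w$ from $s$*, that is, $\mathbb E_s^{\sigma,\tau}\big[\sum_t\lambda^tr_t\big]=w$ for all $\tau$.

Equation (ZD) is Definition 1 of [14], with coefficients $c=-\psi$. That definition also excludes the trivial case $r\equiv0$. By telescoping, every ZD strategy is autocratic. In Problem Discounted, one can make $w=0$ by subtracting $(1-\lambda)w$ from all rewards. In complexity statements, all numbers are rational and written in binary.

## 4 From Bounded Loss to Stationary Strategies

Throughout this section we assume that some $\sigma$ and $\Delta$ satisfy

$$\gamma_T(s,\sigma,\tau)\ge-\Delta\qquad\text{for all } s,\ T,\ \tau.\tag{$\star$}$$

In four steps we construct $u\in\mathbb R^S$ with $F(u)\ge u$. Note that $(\star)$ constrains only expectations at deterministic times. It gives no direct bound on the loss after an individual history.

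### Step 1: Build a potential on distributions

For $\mu\in\mathrm{Distr}(S)$, $x\in\mathrm{Distr}(A)^S$ and $y\in B^S$, define the expected reward and the next distribution by

$$\rho(\mu,x,y)=\sum_s\mu(s)\,r(s,x(s),y(s)),\qquad N(\mu,x,y)=\sum_s\mu(s)\,p(\cdot\mid s,x(s),y(s)).$$

**Lemma 2.** *There is an upper semicontinuous function $\Phi\colon\mathrm{Distr}(S)\to[-\Delta,0]$ such that for every $\mu$ there is an $x$ with*

$$\Phi(\mu)\le\rho(\mu,x,y)+\Phi(N(\mu,x,y))\qquad\text{for all }y\in B^S.\tag{1}$$

*Proof.* Let $\Phi_0=0$ and

$$\Phi_{n+1}(\mu)=\min\Big\{0,\ \max_x\min_y\big[\rho(\mu,x,y)+\Phi_n(N(\mu,x,y))\big]\Big\}.$$

By induction, the $\Phi_n$ are continuous and $\Phi_{n+1}\le\Phi_n$.

We claim that $\Phi_n(\mu_0)\ge-\Delta$ for all $n$ and $\mu_0$. Draw the initial state from $\mu_0$ and let the controller play $\sigma$. We define rules $y_0,y_1,\dots$ inductively, and the opponent plays $y_t(s_t)$ in round $t$.

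The rules $y_0,\dots,y_{t-1}$ determine the joint law of $(s_t,a_t)$. Let $\mu_t$ be the law of $s_t$. Let $x_t(s)$ be the law of $a_t$ given $s_t=s$, chosen arbitrarily if $\mu_t(s)=0$. If $\Phi_{n-t}(\mu_t)<0$, then $t<n$ and we can choose $y_t$ with

$$\rho(\mu_t,x_t,y_t)+\Phi_{n-t-1}(N(\mu_t,x_t,y_t))\le\Phi_{n-t}(\mu_t).$$

With this choice, $\mathbb E[r_t]=\rho(\mu_t,x_t,y_t)$ and $\mu_{t+1}=N(\mu_t,x_t,y_t)$. The construction stops at the first $T\le n$ with $\Phi_{n-T}(\mu_T)=0$, and this $T$ is deterministic. Summing the inequalities gives $\mathbb E[\sum_{t<T}r_t]\le\Phi_n(\mu_0)$. Now $(\star)$ proves the claim.

Put $\Phi=\inf_n\Phi_n$. As an infimum of continuous functions, it is upper semicontinuous. Fix $\mu$, and let $x^n$ attain the maximum in the definition of $\Phi_{n+1}(\mu)$. For all $k\le n$ and all $y$,

$$\Phi(\mu)\le\rho(\mu,x^n,y)+\Phi_k(N(\mu,x^n,y)).$$

Let $x$ be a limit point of $(x^n)$. Passing to the limit along a subsequence, and then letting $k\to\infty$, gives (1). ∎

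### Step 2: Separate the states of unbounded gain

Let $v_0=0$ and $v_{k+1}=\max\{0,F(v_k)\}$, taken componentwise. By monotonicity, $0\le v_k\le v_{k+1}$. Define

$$U=\{s\mid\sup\nolimits_kv_k(s)<\infty\},\qquad v=\lim\nolimits_k v_k\ \text{ on }U.$$

For $s\in U$ and a mixed action $x$, we say that $b$ *confines* $x$ at $s$ if $p(U\mid s,x,b)=1$. Let $B_U(s)$ be the set of actions $b$ that confine every $a\in A$ at $s$. If $x$ has full support, the actions confining $x$ are exactly those in $B_U(s)$.

**Lemma 3.**

1. *If $s\notin U$, then $F(v_k)(s)\ge v_k(s)$ for all large $k$.*
2. *If $s\in U$, then $B_U(s)\neq\emptyset$. Moreover, the operator on $\mathbb R^U$ given by*
$$F_U(u)(s)=\max_x\min_{b\in B_U(s)}Q_u(s,x,b)$$
*satisfies $F_U(v)\le v$.*

*Proof.* For $s\notin U$ and large $k$ we have $v_k(s)>0$. Hence $v_k(s)=F(v_{k-1})(s)\le F(v_k)(s)$.

Let $s\in U$ and let $x$ have full support. For every $k$, some $b$ satisfies $Q_{v_k}(s,x,b)\le F(v_k)(s)\le v(s)$. One such $b$ works for infinitely many $k$. Since $v_k\ge0$ and $v_k\to\infty$ outside $U$, this $b$ confines $x$. Thus $b\in B_U(s)$, and in the limit $Q_v(s,x,b)\le v(s)$. By continuity, $\min_{b\in B_U(s)}Q_v(s,x,b)\le v(s)$ holds for all mixed actions $x$. ∎

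Like $F$, the operator $F_U$ is monotone and continuous, and it commutes with the addition of constants.

### Step 3: Linearize the potential

Leaving $U$ will receive a very high potential, so at states of $U$ only confining actions matter.

**Definition 3.** A state $s\in U$ is *good* for $h\in\mathbb R^U$ if there is a mixed action $x$ such that $Q_h(s,x,b)\ge h(s)$ for every $b$ that confines $x$ at $s$.

The strict inequality $F_U(h)(s)>h(s)$ implies that $s$ is good, because it is then witnessed by some $x$ of full support. Equality is not enough.

*Example 1.* In the motivating example with $\kappa=0$, we have $U=\{s_c\}$, $B_U(s_c)=\{1\}$ and $F_U(h)=h$ for all $h$. But the only optimal action is $a=1$, which is also confined by $b=2$, at reward $-1$. So $s_c$ is never good. The next lemma shows that $(\star)$ rules out this behavior.

**Lemma 4.** *If $U\neq\emptyset$, there is an $h\in\mathbb R^U$ for which all states of $U$ are good.*

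*Proof.* View $\mathrm{Distr}(U)$ as a subset of $\mathrm{Distr}(S)$, and consider

$$K=\{u\in\mathbb R^U\mid F_U(u)\le u\ \text{ and }\ \mu\cdot u\ge\Phi(\mu)\text{ for all }\mu\in\mathrm{Distr}(U)\}.$$

This set is closed. It contains $v$, by Lemma 3 and because $v\ge0\ge\Phi$. Taking point masses for $\mu$ shows that its elements satisfy $u\ge-\Delta$. Hence some $u\in K$ minimizes $\sum_{s\in U}u(s)$. Fix it, and define

$$M=\{\mu\in\mathrm{Distr}(U)\mid\mu\cdot u=\Phi(\mu)\},\qquad C=\bigcup_{\mu\in M}\mathrm{supp}\,\mu.$$

*Claim A. Each $s\in C$ has a mixed action $x_s$ such that every $b$ confining $x_s$ satisfies $Q_u(s,x_s,b)\ge u(s)$. The inequality is strict unless $p(C\mid s,x_s,b)=1$.*

Choose $\mu\in M$ with $\mu(s)>0$, take $x$ from Lemma 2 for this $\mu$, and put $x_s=x(s)$. Let $b$ confine $x_s$. Define $y(s)=b$. For $s'\in U\setminus\{s\}$, use $F_U(u)\le u$ to pick $y(s')\in B_U(s')$ with $Q_u(s',x(s'),y(s'))\le u(s')$. Outside $U$, choose $y$ arbitrarily. Then $\mu'=N(\mu,x,y)$ lies in $\mathrm{Distr}(U)$, and

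$$\begin{aligned}
\mu\cdot u=\Phi(\mu)&\le\rho(\mu,x,y)+\Phi(\mu')\\
&\le\rho(\mu,x,y)+\mu'\cdot u\\
&=\sum_{s'\in U}\mu(s')\,Q_u(s',x(s'),y(s'))\\
&\le\mu\cdot u+\mu(s)\big(Q_u(s,x_s,b)-u(s)\big).
\end{aligned}$$

So $Q_u(s,x_s,b)\ge u(s)$. If equality holds, the whole chain is tight, and therefore $\mu'\in M$. Every possible successor of $(s,x_s,b)$ lies in the support of $\mu'$, hence in $C$. This proves Claim A.

*Claim B. Let $\emptyset\ne R\subseteq U\setminus C$. For every sufficiently small $\delta>0$, some $s\in R$ satisfies $F_U(u-\delta\mathbf 1_R)(s)>u(s)-\delta$.*

Put $\varepsilon=1/(2|U|)$. The set $\{\mu\in\mathrm{Distr}(U)\mid\mu(R)\ge\varepsilon\}$ is compact and disjoint from $M$. By upper semicontinuity, there is an $\eta>0$ with $\mu\cdot u\ge\Phi(\mu)+\eta$ on this set. For $0<\delta\le\eta$, let

$$u'=u-\delta\mathbf 1_R+\varepsilon\delta.$$

If $\mu(R)\ge\varepsilon$, then $\mu\cdot u'\ge\mu\cdot u-\delta\ge\Phi(\mu)$. If $\mu(R)<\varepsilon$, then $\mu\cdot u'\ge\mu\cdot u\ge\Phi(\mu)$. So $u'$ satisfies the second condition in the definition of $K$.

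The coordinate sum of $u'$ is smaller than that of $u$, by $\delta(|R|-\frac12)$. By minimality, $u'$ violates the first condition. Removing the constant $\varepsilon\delta$, we find $s\in U$ with

$$F_U(u-\delta\mathbf 1_R)(s)>(u-\delta\mathbf 1_R)(s).$$

The left side is at most $F_U(u)(s)\le u(s)$, so $s\in R$. This proves Claim B.

*Construction of $h$.* Start with $h_0=u$ and $R_0=U\setminus C$. We define sets $R_0\supsetneq R_1\supsetneq\cdots$ and vectors $h_i=u-\sum_{j<i}\delta_j\mathbf 1_{R_j}$, with $\delta_j>0$, such that:

- (i) Claim A holds with $h_i$ in place of $u$, for the same actions $x_s$;
- (ii) $F_U(h_i)(s)>h_i(s)$ for all $s\in R_0\setminus R_i$.

Both hold for $i=0$. Suppose that $R_i\ne\emptyset$. Choose $\delta_i>0$ so small that Claim B applies to $R_i$, and that the finitely many strict inequalities in (i) and (ii) remain true for $h_{i+1}=h_i-\delta_i\mathbf 1_{R_i}$. The other inequalities in (i) involve only coordinates in $C$, which do not change.

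Let $s\in R_i$ be the state given by Claim B, and put $c=\sum_{j<i}\delta_j$. Since the sets are nested, $h_{i+1}\ge u-\delta_i\mathbf 1_{R_i}-c$, with equality at $s$. Hence

$$F_U(h_{i+1})(s)\ge F_U(u-\delta_i\mathbf 1_{R_i})(s)-c>u(s)-\delta_i-c=h_{i+1}(s).$$

So we may take $R_{i+1}=R_i\setminus\{s\}$.

When $R_i=\emptyset$, put $h=h_i$. The states of $C$ are good by (i), and the others by (ii). ∎

### Step 4: Join the two parts

**Theorem 1 (Stationarity).** *If a strategy of the controller satisfies $(\star)$, then $F(u)\ge u$ for some $u\in\mathbb R^S$. Consequently, a stationary strategy secures $r\ge0$.*

*Proof.* If $U=\emptyset$, take $u=v_k$ for a large $k$, by Lemma 3. Otherwise take $h$ from Lemma 4. Adding a constant preserves goodness, so we may assume $h\ge v$. Let $u_k$ equal $h$ on $U$ and $v_k$ outside $U$. Then $u_k\ge v_k$.

For $s\notin U$ and large $k$, Lemma 3 gives $F(u_k)(s)\ge F(v_k)(s)\ge v_k(s)=u_k(s)$.

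For $s\in U$, let $x$ witness that $s$ is good. If $b$ confines $x$, then $Q_{u_k}(s,x,b)=Q_h(s,x,b)\ge u_k(s)$. Otherwise $Q_{u_k}(s,x,b)\to\infty$ as $k\to\infty$, while $u_k(s)=h(s)$ stays fixed.

Thus $F(u_k)\ge u_k$ for large $k$. Choosing a maximizing mixed action in each state and applying Lemma 1 completes the proof. ∎

## 5 Characterizing Enforceable Relations

The strategies we construct maintain a promise about the future reward. A corridor lists, for each state, an interval of promises that can be kept.

**Definition 4.** Let $\lambda\in(0,1]$. A *$\lambda$-corridor* consists of a set $D\subseteq S$ and vectors $\ell\le u$ in $\mathbb R^D$ with the following property. For every $s\in D$ and each endpoint $e\in\{\ell(s),u(s)\}$, there is a mixed action $x$ such that, for all $b$,

$$p(D\mid s,x,b)=1\qquad\text{and}\qquad Q^\lambda_\ell(s,x,b)\le e\le Q^\lambda_u(s,x,b).\tag{2}$$

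**Lemma 5.** *Let $(D,\ell,u)$ be a $\lambda$-corridor, $s\in D$ and $w\in[\ell(s),u(s)]$. There is a one-bit strategy $\sigma$ such that, for all $\tau$ and $T$,*

$$w=\mathbb E_s^{\sigma,\tau}\Big[\sum_{t<T}\lambda^tr_t+\lambda^TW_T\Big],$$

*where $W_T\in\{\ell(s_T),u(s_T)\}$ is the endpoint indicated by the bit in round $T$.*

*Proof.* Choose the initial bit at random so that $\mathbb E[W_0]=w$. In round $t$, play the mixed action $x$ that (2) provides for $s_t$ and $e=W_t$. After seeing $b_t$, choose $\theta\in[0,1]$ with

$$W_t=(1-\theta)\,Q^\lambda_\ell(s_t,x,b_t)+\theta\,Q^\lambda_u(s_t,x,b_t).$$

Set the next bit to "upper" with probability $\theta$, independently of $a_t$ and $s_{t+1}$. Given the history, the bits so far and $b_t$, the expectation of $r_t+\lambda W_{t+1}$ is then $W_t$. The claim follows by induction on $T$. ∎

### 5.1 Autocratic Strategies

**Theorem 2.** *For every game, the following are equivalent.*

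- (a) *There is an autocratic strategy.*
- (b) *There are stationary strategies $x^+$ and $x^-$ that secure $r\ge0$ and $r\le0$, respectively.*
- (c) *There is a 1-corridor with $D=S$.*
- (d) *There is a one-bit autocratic strategy.*

*Proof.* (a)⇒(b). Apply Theorem 1 to $r$ and to $-r$.

(b)⇒(c). Take $u$ for $x^+$ and $\ell$ for $x^-$ from Lemma 1. Their defining inequalities survive the addition of constants, so we may assume $u\ge\|r\|$ and $\ell\le-\|r\|$. Then

$$Q_\ell(s,x,b)\le0\le Q_u(s,x,b)\qquad\text{for all }s,x,b.\tag{3}$$

Hence $x^+(s)$ satisfies (2) for $e=u(s)$, and $x^-(s)$ satisfies (2) for $e=\ell(s)$.

(c)⇒(d). From each initial state $s$, use Lemma 5 with $w=u(s)$. Then $|\gamma_T|=|w-\mathbb E[W_T]|\le\max u-\min\ell$.

(d)⇒(a) is immediate. ∎

*Example 2.* Consider the motivating example with $\kappa=1$. Let $x^+$ be uniform in $s_c$ and play action 1 in $s_f$. Let $x^-$ always play action 2. These actions satisfy (2) for $u(s_c)=0$, $u(s_f)=4$ and $\ell\equiv-1$. This yields a one-bit autocratic strategy with $\Delta=5$.

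*Example 3.* Now let $\kappa=0$. A stationary strategy that never plays action 2 in $s_c$ has average reward $-1$ against constant $b=2$. One that plays it with probability $\varepsilon>0$ has average reward $-\varepsilon$ against constant $b=1$. By Theorem 2, there is no autocratic strategy.

The average reward can still be forced to zero. In $s_c$, play action 2 with probability $(t+1)^{-1/2}$ in round $t$. In $s_f$, play action 1 iff the running sum is negative. If $s_f$ is reached, the running sum stays bounded along the play. If not, the conditional Borel–Cantelli lemma shows that almost surely $\sum_{t:b_t=2}(t+1)^{-1/2}<\infty$. So only $O(\sqrt T)$ of the first $T$ rounds have $b_t=2$, and almost surely only $o(T)$ have $a_t=2$. All other rounds have reward 0. In both cases the average tends to 0.

Thus Theorem 1 fails if bounded loss is weakened to sublinear loss. Likewise, the criterion of [21] in terms of mean-payoff values does not carry over to randomized strategies in general games.

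### 5.2 Zero-Determinant Strategies

A ZD strategy has to store its bit in its own previous action. This restricts condition (b) as follows.

**Theorem 3.** *A ZD strategy exists iff there are pure stationary strategies $\pi^+,\pi^-\colon S\to A$ that secure $r\ge0$ and $r\le0$, respectively, and satisfy $\pi^+(s)\ne\pi^-(s)$ for every $s$.*

*Proof.* "⇒": Let $u(s)=\max_a\psi(s,a)$ and $\ell(s)=\min_a\psi(s,a)$. Choose a maximizer $\pi^+(s)$ and a minimizer $\pi^-(s)$. They differ if $\ell(s)<u(s)$. Otherwise all actions tie, and we choose two different ones. Equation (ZD) implies

$$Q_\ell(s,a,b)\le\psi(s,a)\le Q_u(s,a,b)\qquad\text{for all }s,a,b.\tag{4}$$

Taking $a=\pi^+(s)$ and $a=\pi^-(s)$ gives the two conditions of Lemma 1.

"⇐": Take $u$ and $\ell$ from Lemma 1, shifted so that $u\ge\|r\|$ and $\ell\le-\|r\|$. Put $\psi(s,\pi^+(s))=u(s)$ and $\psi(s,\pi^-(s))=\ell(s)$, and let $\psi(s,a)=0$ for all other actions. This is well defined because $\pi^+(s)\ne\pi^-(s)$.

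Lemma 1 and (3) give (4). So for each $(s,a,b)$ there is a $\theta\in[0,1]$ with

$$\psi(s,a)=(1-\theta)\,Q_\ell(s,a,b)+\theta\,Q_u(s,a,b).$$

Let $\zeta(\cdot\mid s,a,b,s')$ play $\pi^+(s')$ with probability $\theta$, and $\pi^-(s')$ otherwise. Then (ZD) holds. ∎

### 5.3 Discounted Payoffs

Fix $\lambda\in(0,1)$, and let $I(s)$ be the set of values that can be enforced from $s$.

**Theorem 4.** *We have $w\in I(s)$ iff some $\lambda$-corridor satisfies $s\in D$ and $\ell(s)\le w\le u(s)$. In that case a one-bit strategy enforces $w$. The non-empty sets $I(s)$ are compact intervals and themselves form a $\lambda$-corridor.*

*Proof.* Letting $T\to\infty$ in Lemma 5 shows that a one-bit strategy enforces any given value in a corridor.

Conversely, put $D=\{s\mid I(s)\ne\emptyset\}$, $\ell(s)=\inf I(s)$ and $u(s)=\sup I(s)$. These numbers are bounded in absolute value by $\|r\|/(1-\lambda)$. Let $\sigma$ enforce $w$ from $s$, and let $x$ be its first mixed action.

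Suppose that $x(a)\,p(s'\mid s,a,b)>0$. Then the continuation of $\sigma$ after $(s,a,b,s')$ enforces some value $w(a,b,s')$ from $s'$. Otherwise, two opposing strategies that start with $b$ and differ only after this history would give different totals. Hence $s'\in D$ and $w(a,b,s')\in[\ell(s'),u(s')]$. For every $b$,

$$w=r(s,x,b)+\lambda\sum_{a,s'}x(a)\,p(s'\mid s,a,b)\,w(a,b,s'),$$

where the sum ranges over the terms of positive probability. So $x$ satisfies (2) with $e=w$.

The pairs $(x,e)$ that satisfy (2) at $s$ form a compact set. Therefore (2) can also be satisfied for $e=\ell(s)$ and for $e=u(s)$. Thus $(D,\ell,u)$ is a corridor, and the first part gives $I(s)=[\ell(s),u(s)]$. ∎

## 6 Complexity of Payoff Control

### 6.1 General Strategies

The class $\exists\mathbb R$ consists of the problems that reduce in polynomial time to the existential theory of the reals. It is contained in PSPACE [3]. For any fixed number of variables, and with polynomials written densely, this theory is decidable in polynomial time [18].

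**Theorem 5.** *Autocratic and Discounted are in $\exists\mathbb R$. For each fixed number of states, they are in NP.*

*Proof.* By Theorems 2 and 4, both problems ask for a corridor. For a given $D$, Definition 4 is a polynomial-size system of quadratic constraints in $\ell$, $u$ and $2|D|$ mixed actions. The set $D$ can be guessed. This proves the first claim.

Now fix the number $k$ of states and guess $D$. For each $s\in D$ and each endpoint, (2) describes a polytope of mixed actions, by linear constraints whose coefficients are affine in $(\ell,u)$. This polytope is non-empty iff it has a vertex. For each of the at most $2k$ polytopes, guess $|A|$ constraints that are to define a vertex.

By Cramer's rule, the statement that these constraints are linearly independent and have a feasible common solution is a system of polynomial sign conditions. They have degree $O(|A|)$ in the at most $2k$ variables $(\ell,u)$. For fixed $k$, the polynomials can be written out in polynomial time by interpolation. Add $\ell\le u$ and, for Discounted, the condition on $w$. The resulting system can be decided in polynomial time [18]. ∎

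With one state, Discounted is solvable by linear programming [6]. One further, absorbing state makes it hard.

**Theorem 6.** *For every fixed rational $\lambda\in(0,1)$ and every fixed number $k\ge2$ of states, Discounted is NP-complete.*

*Proof.* Membership is Theorem 5. For hardness it suffices to treat $k=2$, since unreachable states can be added. We reduce from Subset Sum [8]: given positive integers $d_1,\dots,d_n,d$, is there a $z\in\{0,1\}^n$ with $\sum_id_iz_i=d$?

*Expressing integrality by one square.* This device follows [11, 16]. Let $P$ be the polytope of all $z_i\in[0,1]$ and $y_{ij}\in[0,1]$, for $i<j$, that satisfy $\sum_id_iz_i=d$ and $y_{ij}\ge z_i+z_j-1$. Define the linear functions

$$Z=\sum_i6^iz_i,\qquad L=\sum_i36^iz_i+2\sum_{i<j}6^{i+j}y_{ij}.$$

Put $\varepsilon_j=\min\{z_j,1-z_j\}$. On $P$ we have $z_j(1-z_j)\ge\varepsilon_j/2$ and

$$z_iz_j-y_{ij}\le\min\{z_iz_j,\ (1-z_i)(1-z_j)\}\le\varepsilon_j.$$

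Using $\sum_{i<j}6^i\le6^j/5$, we obtain

$$L-Z^2=\sum_j36^jz_j(1-z_j)-2\sum_{i<j}6^{i+j}(z_iz_j-y_{ij})\ \ge\ \frac1{10}\sum_j36^j\varepsilon_j.$$

So $L\le Z^2$ forces $z$ to be integral. Conversely, an integral solution with $y_{ij}=z_iz_j$ has $L=Z^2$. Hence the instance is positive iff some point of $P$ satisfies $1+2Z+L\le(1+Z)^2$.

*Passing to a simplex.* Add slack variables for all inequalities other than non-negativity. All variables then lie in $[0,2]$ on $P$. Add one more non-negative variable that raises their total to twice their number, and divide by this total. Let $A'$ index the variables, and homogenize constants using $\sum_ax(a)=1$.

This identifies $P$ with a set $\{x\in\mathrm{Distr}(A')\mid e_1\cdot x=\dots=e_m\cdot x=0\}$. The functions $1+Z$ and $1+2Z+L$ become $f\cdot x$ and $g\cdot x$, for vectors $f\ge1$ and $g\ge0$. The instance is positive iff some $x\in\mathrm{Distr}(A')$ satisfies

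$$e_1\cdot x=\dots=e_m\cdot x=0\qquad\text{and}\qquad g\cdot x\le(f\cdot x)^2.\tag{5}$$

*The game.* Let $H=\max_af(a)$, $A=A'\cup\{a_0\}$ and $B=\{0,1,\dots,m,*\}$. Extend $f$, $g$ and all $e_i$ by zero to $a_0$. The state $s_\bot$ is absorbing with reward 0, so $I(s_\bot)=\{0\}$. In the initial state $s_0$, action $a$ has the following effect.

| Opponent's action | Reward | Next state |
|---|---|---|
| $0$ | $f(a)$ | $s_\bot$ |
| $i\in\{1,\dots,m\}$ | $f(a)+e_i(a)$ | $s_\bot$ |
| $*$ | $f(a)-\lambda g(a)/H$ | $s_0$ with probability $f(a)/H$, otherwise $s_\bot$ |

The game can be built in polynomial time. We claim that $1\in I(s_0)$ iff (5) is solvable.

"⇐": Let $x$ solve (5) and put $\bar u=f\cdot x\ge1$. We check that $[0,\bar u]$ at $s_0$ and $[0,0]$ at $s_\bot$ form a corridor. Action $a_0$ satisfies (2) for the lower endpoint at $s_0$. For the upper endpoint, play $x$. Against $b\ne*$, both bounds in (2) equal $\bar u$. Against $*$, they are

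$$\bar u-\frac\lambda H\,g\cdot x\ \le\ \bar u\qquad\text{and}\qquad\bar u+\frac\lambda H\big((f\cdot x)^2-g\cdot x\big)\ \ge\ \bar u.$$

So $1\in I(s_0)$ by Theorem 4.

"⇒": Let $\bar u=\max I(s_0)\ge1$. By Theorem 4, some mixed action $\tilde x$ satisfies (2) for this endpoint. The opponent's actions $0$, $i$ and $*$ give, in turn,

$$f\cdot\tilde x=\bar u,\qquad e_i\cdot\tilde x=0,\qquad g\cdot\tilde x\le\bar u\,(f\cdot\tilde x).$$

The first equation shows that $\tilde x(A')>0$. Let $x$ be $\tilde x$ conditioned on $A'$. Then $e_i\cdot x=0$ and $f\cdot x\ge\bar u$. Hence $g\cdot x\le\bar u\,(f\cdot x)\le(f\cdot x)^2$, so $x$ solves (5). ∎

### 6.2 Zero-Determinant Strategies

**Theorem 7.** *ZD is NP-complete. Moreover:*

- (a) *It is NP-hard for periodic games, whose states follow a fixed cycle, with $|A|=|B|=2$.*
- (b) *It is strongly NP-hard with $|A|=2$.*

*Proof.* For membership, guess $\pi^+$ and $\pi^-$ as in Theorem 3 and solve the two linear systems of Lemma 1. In both reductions $A=\{0,1\}$, so Theorem 3 requires $\pi^-=1-\pi^+$.

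(a) We reduce from Partition [8]: given positive integers $d_1,\dots,d_n$ with sum $2d$, is there a subset with sum $d$? The states $0,1,\dots,n$ are visited cyclically, and $B=\{-1,1\}$. Put

$$r(0,a,b)=(2a-1)d,\qquad r(i,a,b)=a\,b\,d_i\quad\text{for }i\ge1.$$

Consider the worst-case reward of one cycle. The strategy $\pi^+$ secures $r\ge0$ iff $\pi^+(0)=1$ and $\sum_{i\ge1}\pi^+(i)d_i\le d$. Likewise, $\pi^-$ secures $r\le0$ iff $\pi^-(0)=0$ and $\sum_{i\ge1}\pi^-(i)d_i\le d$. The two sums add up to $2d$. So a suitable pair exists iff the instance is positive.

(b) We reduce from Set Splitting [8]: given non-empty sets $E\subseteq\{1,\dots,n\}$ of size at most 3, is there a 2-coloring under which none of them is monochromatic? The states are $0,1,\dots,n$. The opponent chooses one of the sets $E$ and a sign $\beta\in\{-1,1\}$. In state 0, the reward is $2(2a-1)$ and the next state is uniform in $E$. In a state $i\ge1$, the reward is $3a\beta$ and the next state is 0.

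Under $\pi^+$, the worst-case expected reward of two rounds starting in state 0 is

$$2(2\pi^+(0)-1)-3\max_E\frac{|\{i\in E\mid\pi^+(i)=1\}|}{|E|}.$$

This is non-negative iff $\pi^+(0)=1$ and $\pi^+$ is not identically 1 on any $E$. Symmetrically, $\pi^-$ secures $r\le0$ iff $\pi^-(0)=0$ and $\pi^-$ is not identically 1 on any $E$. Together, these conditions say that $\pi^+$ splits every set. All numbers in the game are bounded by a constant. ∎

## 7 Related Work

Three lines of work are closest to ours: *payoff control*, *exact values in verification*, and *stationary strategies in zero-sum games*.

**Payoff control.** McAvoy and Hauert [12] introduced autocratic strategies as a generalization of [17]. For repeated games, Ueda [20] characterized the existence of ZD strategies, and Theorem 3 extends his condition to many states. Dimou and McAvoy [6] showed that mixing two fixed mixed actions suffices for all enforceable relations in discounted repeated games. Lemma 5 is the corresponding construction with states, and Theorem 6 shows that their polynomial-time bound does not extend to two states unless P = NP.

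The closest result to Theorem 2 is due to Ueda [21]. For deterministic transitions, he proves that a pure autocratic strategy exists iff two positional strategies admit potentials. He also constructs finite-state controllers, and notes that ZD strategies need their two modes to use different actions. His necessity proof uses positional determinacy of energy games. It applies because, without randomness, a bound on the expectation holds on every play. Theorem 1 replaces this argument in the general case.

Palasciano [15] describes enforceable intervals in discounted games with deterministic transitions. He restricts attention to strategies whose continuation value is independent of the opponent's current action, and leaves the general case open. Theorem 4 covers that case. Its proof is an instance of the self-generation method of Abreu, Pearce and Stacchetti [1], so our main contribution for discounted payoffs is the complexity classification.

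**Exact values in verification.** For MDPs, Gerlach et al. [9] encode a linear relation between reachability probabilities by signed rewards, and attain a prescribed value by mixing a maximizing and a minimizing scheduler. Chen et al. [4] enforce precise expected values in turn-based stopping games, using intervals of values and random memory updates. Lemma 5 uses both techniques. It repeats the mixing in every round, in response to the opponent's simultaneous move.

**Stationary strategies.** In games with average payoff, stationary strategies are in general not even approximately optimal [2]. Flesch, Thuijsman and Vrieze [7] proved that the existence of optimal strategies implies that of stationary $\varepsilon$-optimal and Markov optimal strategies, but not that of stationary optimal ones. Theorem 1 shows that bounded expected loss from every state does yield a stationary strategy with no error. Replacing a strategy by its state–action marginals, as in Lemma 2, goes back to Derman and Strauch [5]. For the equivalence of privately randomized and ordinary strategies, see Kuhn [10].

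## 8 Conclusion

We determined when one player can impose a linear payoff relation in a finite stochastic game. Without discounting, this is possible with bounded cumulative error exactly when each of the two inequalities can be secured by a stationary strategy. Zero-determinant strategies require these strategies to be pure and different in every state. With or without discounting, one bit of memory achieves everything that arbitrary memory does. Deciding existence is NP-complete for ZD strategies, and for discounted games with any fixed number of at least two states.

Two questions remain. With an unbounded number of states, Discounted is NP-hard and in $\exists\mathbb R$, and for Autocratic we have only the upper bound; their exact complexity is open. Also, following [21], our undiscounted results require control from every initial state. Control from a single initial state is not covered, since gains and losses in different parts of the game may then cancel.
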